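\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
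\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1}}

\begin{document}
\title[Stable maps into higher stacks]{Compactifying the space of stable maps into a higher stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a proper moduli stack of twisted stable maps, with projective coarse space, for every proper tame Artin $m$-stack with projective coarse space, in any characteristic. We also show that tameness is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\bbS$ is a noetherian scheme and $m\geq1$ is an integer.

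\subsection{Families of stacks over a curve}
A family of varieties over a curve $C$ is a map from $C$ to a moduli stack. When the members of the family are themselves stacks with generic stabilizers, their automorphisms have automorphisms, and the target of the map is a $2$-stack. The simplest instance is the Eilenberg--MacLane stack $K(\bmu_e,2)$, which classifies $\bmu_e$-gerbes. Other higher targets are the stacks $K(\bmu_e,i)$, total spaces of higher gerbes, and quotients of projective varieties by finite $2$-groups. We wish to compactify the moduli of maps from curves to such targets.

\subsection{Stable maps into $1$-stacks}
Let $\cM$ be a proper tame Deligne--Mumford stack with projective coarse space $\bM$, on which an ample sheaf is fixed. Abramovich and Vistoli \cite[Theorem 1.4.1]{AV} showed that twisted stable maps to $\cM$ form a proper algebraic stack $\cK_{g,n}(\cM,d)$. It is proper and quasifinite over the Kontsevich stack $\cK_{g,n}(\bM,d)$, and its coarse space is projective. Abramovich, Olsson and Vistoli \cite{AOV2} extended this to tame Artin stacks, whose stabilizers are finite linearly reductive group schemes. As they do, we consider only balanced twisted curves.

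Later work allows colliding markings \cite{OW}, or studies degenerations for targets with positive-dimensional stabilizers \cite{DI}. To our knowledge the target has always been a $1$-stack.

\subsection{Stable maps into higher stacks}
Call a separated algebraic $m$-stack \emph{tame} if its homotopy sheaves $\pi_i$, $i\geq1$, at all geometric points are finite linearly reductive group schemes. One might expect to treat such a target by imposing a stability condition on maps from twisted curves. This cannot work.

Take $\cM=K(\bmu_\ell,4)$ over $\CC$, with $\ell$ prime. The stack of maps from a twisted curve $\cC$ to $\cM$ has $\pi_3=H^1(\cC,\bmu_\ell)$ and $\pi_2=H^2(\cC,\bmu_\ell)$. In a separated stack the orders of these groups are locally constant. Now let a smooth curve acquire a nonseparating node of index $a$. If $\ell\nmid a$ the first group shrinks, and if $\ell\mid a$ the second one grows. So no separated open substack contains any map from this nodal curve (Proposition \ref{naive}).

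\subsection{Twisted stable maps}
Topologically, a node of index $a$ replaces a vanishing circle by $B(\ZZ/a)$. For suitable $a$ these spaces have the same cohomology in degrees $0$ and $1$, which is all that a $1$-stack detects. A higher stack detects the remaining cohomology of $B(\ZZ/a)$ as well, and we must discard it.

We do so along the Postnikov tower $\cM=\cM_m\to\dots\to\cM_1$. Given a map $\cC_{i-1}\to\cM_{i-1}$, we pass to a twisted curve $\rho\colon\cC_i\to\cC_{i-1}$ whose indices are multiplied by the exponent $e_i$ of $\pi_i$. Liftings $\cC_i\to\cM_i$ are governed by the complex $R\rho_*\pi_i$, and we replace it by its truncation $\tau_{\leq1}R\rho_*\pi_i$. The resulting moduli problem $\cK_{g,n}(\cM,d)$ involves no choices (Definition \ref{def:main}).

\begin{theorem}\label{main}
Let $\cM$ be a proper tame algebraic $m$-stack over $\bbS$ with projective coarse space $\bM$.
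\begin{enumerate}
\item $\cK_{g,n}(\cM,d)$ is a proper algebraic $m$-stack.
\item It has a projective coarse moduli space $\bK_{g,n}(\cM,d)$.
\item In the commutative square
$$\begin{array}{ccc}
\cK_{g,n}(\cM,d)&\to&\cK_{g,n}(\bM,d)\\
\downarrow&&\downarrow\\
\bK_{g,n}(\cM,d)&\to&\bK_{g,n}(\bM,d)
\end{array}$$
the upper arrow is proper and quasifinite, and the lower arrow is finite. If $\cM$ is Deligne--Mumford, the upper arrow is tame and of Deligne--Mumford type.
\item The morphism from $\cK_{g,n}(\cM,d)$ to the stack $\cK_{g,n}(\cM_1,d)$ of \cite{AOV2} is flat and surjective, and is an equivalence if $m=1$. The open substack of $\cK_{g,0}(\cM,d)$ where the curve $C$ is smooth is the stack of all maps $C\to\cM$ such that $C\to\bM$ is stable of degree $d$.
\end{enumerate}
\end{theorem}

No other proper higher stack admits such a theorem, however the boundary is defined. Indeed, the obstruction already appears over smooth curves. For $g\geq2$, let $\cH_g(\cM)$ be the stack of maps of degree $0$ from smooth curves of genus $g$ to $\cM$.

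\begin{theorem}\label{converse}
Let $\cM$ be any proper algebraic $m$-stack with projective coarse space $\bM$.
\begin{enumerate}
\item If $\cH_g(\cM)$ is a separated algebraic stack for all $g\geq2$, then at every geometric point of $\cM$ the group $\pi_1$ is finite, and $\pi_i$ is finite and linearly reductive for $i\geq2$.
\item The morphism $\cH_g(\cM)\to\cH_g(\bM)$ is algebraic and proper for all $g\geq2$ if and only if $\cM$ is tame.
\end{enumerate}
\end{theorem}

\subsection{Related work and remaining questions}
The main ingredient is Theorem \ref{coh}: after the truncation above, the flat cohomology of a family of twisted curves with finite multiplicative coefficients is finite and flat in every degree. The coefficients may have arbitrary monodromy, and their order need not be invertible.

That suitable indices make the torsion of the Picard group finite is an idea of Chiodo \cite{Chiodo}. For results on torsors in arbitrary characteristic see \cite[\S5]{AOV2} and \cite{MP}. Our local computation is a counterpart of those of Kato \cite{Kato} and Zhao \cite{Zhao} in the Kummer log flat topology; compare also \cite{Achenjang} in degree $2$. We use the theorems of \cite{AV} and \cite{AOV2} for $\cM_1$ and do not reprove them.

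Our construction multiplies indices by $e_2\cdots e_m$. This factor is optimal for the stacks $K(\bmu_e,i)$ (Proposition \ref{optimal}); we do not claim that it is optimal for every target. When only $\pi_1$ fails to be linearly reductive, Theorem \ref{converse} does not exclude compactifications of a different kind, and we do not treat them.

\section{Generalities on higher stacks}

\subsection{Conventions}
A \emph{stack} is a truncated sheaf of $\infty$-groupoids on the big fppf site of $\bbS$. It is an \emph{$m$-stack} if its homotopy sheaves vanish above degree $m$. Unless we say otherwise, cohomology, direct images and the word ``locally'' refer to this site.

Algebraic stacks are the geometric stacks of \cite[\S2.1]{TV}. By a theorem of To\"en \cite[Th\'eor\`eme 2.1]{Toen}, atlases which are flat and locally of finite presentation define the same stacks as smooth atlases. Thus algebraicity of a morphism is local on the target. Moreover, a stack is algebraic if it is covered by an algebraic stack through an algebraic morphism which is flat and locally of finite presentation.

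For a bounded below complex $D$ of abelian sheaves, $|D|$ denotes the associated stack, with $\pi_j|D|=H^{-j}(D)$. So $K(A,i)=|A[i]|$ and $f_*|D|=|Rf_*D|$.

We write $\cM_i=\tau_{\leq i}\cM$. For $i\geq2$ the sheaf $\pi_i$ descends to an abelian sheaf $A_i$ on $\cM_1$, and $\cM_i\to\cM_{i-1}$ is an \emph{$i$-gerbe banded by $A_i$}. Such a gerbe is canonically the stack of null-homotopies of a section of $K(A_i,i+1)$; see \cite[\S7.2.2]{Lurie}.

A \emph{finite multiplicative group} is a finite locally free commutative group scheme with \'etale Cartier dual. Over a field these are exactly the commutative finite linearly reductive group schemes.

\subsection{Proper morphisms}
As in \cite{PY}, we define properness by recursion on diagonals. An equivalence is proper. An algebraic morphism is \emph{separated} if its diagonal is proper. It is \emph{proper} if it is separated, quasicompact, locally of finite presentation and universally closed. For $1$-stacks over a noetherian base these are the usual notions. They are stable under composition and base change, and local on the target.

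A morphism of finite type is \emph{quasifinite} if its geometric fibers have finitely many points and finite homotopy groups. It is \emph{tame and of Deligne--Mumford type} if the homotopy groups of these fibers are finite \'etale of invertible order. A \emph{coarse space} is a morphism to an algebraic space which is universal among such morphisms and bijective on geometric points.

\begin{lemma}\label{proper}
\begin{enumerate}
\item Let $\cX\to\cY$ be a proper surjective morphism of algebraic stacks locally of finite presentation over $\cZ$. If $\cX$ is separated (resp.\ proper) over $\cZ$, so is $\cY$.
\item Let $\cX$ be a stack over a scheme $T$. Assume that $\pi_0\cX$ is finite \'etale over $T$, and that $\pi_j(\cX,x)$ is a proper flat finitely presented group scheme for all $j\geq1$ and all $x\colon U\to\cX$. Then $\cX$ is algebraic, smooth and proper over $T$.
\end{enumerate}
\end{lemma}

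\begin{proof}
(1) Induct on the number of diagonals needed to turn $\cY\to\cZ$ into an equivalence. If $\cX$ is separated, the composite $\cX\to\cX\times_\cZ\cX\to\cY\times_\cZ\cY$ is proper. The inductive hypothesis, applied over $\cY\times_\cZ\cY$, shows that the diagonal of $\cY$ is proper. Quasicompactness and universal closedness pass to a surjective image.

(2) Each stage of the Postnikov tower is locally of the form $K(G,j)\to U$. The base point $U\to K(G,j)$ is an epimorphism. Both it and the diagonal are locally of the form $K(G,j-1)\to U$. Since $\cB G$ is algebraic, smooth and proper, the claim follows by induction on $j$.
\end{proof}

\begin{lemma}\label{flat}
Let $u\colon P\to V$ be a morphism of finite, finitely presented $T$-schemes which is faithfully flat on geometric fibers. If $P$ is flat over $T$, then $u$ is flat.
\end{lemma}

\begin{proof}
Assume $T$ local, and choose a surjection $\cO_T^N\to\cO_V$ which is bijective on the closed fiber. The composite $\cO_T^N\to\cO_P$ is a map of free modules which is injective on that fiber, so it is injective. Hence $\cO_V$ is free, and the fiberwise criterion of flatness applies.
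\end{proof}

\subsection{Tame stacks and their Postnikov towers}
The stabilizers of a tame $1$-stack can jump. The higher homotopy groups cannot.

\begin{proposition}\label{postnikov}
Let $\cM$ be a separated algebraic $m$-stack, locally of finite type over $\bbS$. Assume that $\pi_i(\cM,x)$ is finite multiplicative for all geometric points $x$ and all $i\geq2$. Then each $\cM_i$, $i\geq1$, is a separated algebraic stack, and each $A_i$ is a finite multiplicative group on $\cM_1$. If $\cM$ is proper, so is $\cM_1$.
\end{proposition}

\begin{proof}
Let $m\geq2$, let $x\colon T\to\cM$ be a morphism from a noetherian affine scheme, and put $A=\pi_m(\cM,x)$. The loop stack $\cY=\Omega_x^{m-1}\cM$ is a proper $1$-stack over $T$ with a group structure, and $A$ is the automorphism group of its unit section.

By translation, the inertia of a geometric fiber $\cY_t$ is $\cY_t\times A_t$. So $\cY_t$ is a gerbe over its coarse space, and $\cY$ is a tame stack with finite diagonal. By \cite[Theorem 3.2, Corollary 3.3]{AOV1}, its coarse space $Y$ commutes with base change. Moreover, locally on $Y$ it is the quotient of a finite, finitely presented scheme by a finite flat group scheme.

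Pull back along the unit section $T\to Y$, which is a closed immersion, and replace $T$ by a cover. We get $\cY\times_YT=[V/G]$, with $V$ finite and $G$ finite flat over $T$, and the unit section lifts to $v\in V(T)$. The geometric fibers of $[V/G]$ are the stacks $\cB A_t$. Therefore the orbit map $G\to V$ of $v$ is faithfully flat on geometric fibers. By Lemma \ref{flat} it is flat, and so its fiber $A$ over $v$ is flat over $T$. The Cartier dual of $A$ has \'etale fibers, so $A$ is finite multiplicative.

By Lemma \ref{proper}(2), the epimorphism $\cM\to\cM_{m-1}$ is algebraic, smooth and proper. Hence $\cM_{m-1}$ is algebraic. By Lemma \ref{proper}(1) it is separated, and it is proper if $\cM$ is. We conclude by induction on $m$.
\end{proof}

Thus, for $\cM$ as in Theorem \ref{main}, the truncation $\cM_1$ is a proper tame stack in the sense of \cite{AOV1}, with coarse space $\bM$.

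\section{Roots of twisted curves and twisted stable maps}

\subsection{Roots}\label{roots}
Let $f\colon\cC\to T$ be an $n$-pointed twisted curve of genus $g$, in the sense of \cite[Definition 2.1]{AOV2}, with coarse space $C$. It agrees with $C$ away from the nodes and markings, which we call the \emph{special points}. At a special point of \emph{index} $a$ it is \'etale locally
$$[\Spec\cO_T[z]/\bmu_a]\qquad\text{or}\qquad[\Spec(\cO_T[z,w]/(zw-t))/\bmu_a],$$
where $z$ and $w$ have weights $1$ and $-1$.

An \emph{$r$-th root} of $\cC$ is a twisted curve $\rho_r\colon\cC(r)\to\cC$ with the same pointed coarse curve and with all indices multiplied by $r$. In suitable charts $\rho_r$ is given by
$$z=z_r^r,\qquad w=w_r^r,\qquad t=t_r^r$$
and the $r$-th power map $\bmu_{ar}\to\bmu_a$. Taking $\bmu_r$-invariants shows that $\rho_{r*}\cO=\cO$, and that this persists after any base change on $\cC$.

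We use two consequences of Olsson's description of the stack of twisted curves (\cite[\S1]{Olsson}, \cite[Appendix A]{AOV2}).
\begin{enumerate}
\item An $rs$-th root is the same as an $r$-th root together with an $s$-th root of it.
\item The $r$-th roots form a stack over $T$. If $t_1,\dots,t_k$ are the parameters at the nodes of a fiber, then \'etale locally near that fiber this stack is
$$\bigl[\Spec\bigl(\cO_T[u_1,\dots,u_k]/(u_1^r-t_1,\dots,u_k^r-t_k)\bigr)/\bmu_r^k\bigr].$$
\end{enumerate}
So the stack of roots is proper, flat, quasifinite, surjective and tame over $T$. It is Deligne--Mumford if $r$ is invertible, and equals $T$ if $C$ is smooth.

A \emph{full system of roots} is a compatible choice of $\cC(r)$ for all $r\geq1$, ordered by divisibility.

\subsection{Twisted sections of a gerbe}\label{sections}
Let $A$ be a finite multiplicative group on $\cC$ killed by $e$, and let $\rho_e\colon\cC(e)\to\cC$ be an $e$-th root. We write $A$ for its pullbacks as well. Put
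$$A^\natural=\tau_{\leq1}R\rho_{e*}A,$$
so that there are maps $A\to A^\natural\to R\rho_{e*}A$.

\begin{definition}
Let $\cG\to\cC$ be an $i$-gerbe banded by $A$, with $i\geq2$, classified by a section $\kappa$ of $|A[i+1]|$. A \emph{twisted section} of $\cG$ is a null-homotopy of the image of $\kappa$ in $|A^\natural[i+1]|$. Twisted sections form a stack $\Sec^\natural(\cG)$ over $T$.
\end{definition}

Through the map $A^\natural\to R\rho_{e*}A$, a twisted section determines a lifting $\cC(e)\to\cG$. For $i=2$, twisted sections are exactly those liftings which, locally on $\cC$, are isomorphic to pullbacks of sections over $\cC$. If there are no special points, then $A^\natural=A$ and twisted sections are ordinary sections.

\subsection{The stack of twisted stable maps}
Let $\cM$ be as in Theorem \ref{main}. Since our curves are connected, we may treat the connected components of $\cM$ separately. So assume $\cM$ connected. By Proposition \ref{postnikov} the exponent $e_i$ of $A_i$ is then constant.

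\begin{definition}\label{def:main}
A \emph{twisted stable map} to $\cM$ over $T$, of genus $g$ and degree $d$ with $n$ markings, consists of
\begin{enumerate}
\item a twisted stable map $h_1\colon\cC_1\to\cM_1$ in the sense of \cite{AOV2}, with these invariants;
\item successively for $i=2,\dots,m$, an $e_i$-th root $\cC_i\to\cC_{i-1}$ and a twisted section of the gerbe $h_{i-1}^*\cM_i$. Here $h_i\colon\cC_i\to\cM_i$ denotes the lifting determined by this twisted section.
\end{enumerate}
The stack of these data is denoted by $\cK_{g,n}(\cM,d)$.
\end{definition}

In particular $\cK_{g,n}(\cM,d)$ carries a universal twisted curve $\cC_m$ with a morphism to $\cM$.

\section{Flat cohomology of twisted curves}

\subsection{The statement}
We keep the notation of \ref{sections}. The base $T$ is an arbitrary scheme.

\begin{theorem}\label{coh}
The sheaf $R^jf_*A^\natural$ is a finite locally free group scheme for $j=0,1$, is finite \'etale for $j=2$, and vanishes for $j\geq3$.
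\end{theorem}

\begin{corollary}\label{sec}
The morphism $\Sec^\natural(\cG)\to T$ is algebraic, smooth, proper, quasifinite and surjective. Its relative $\pi_0$ is finite \'etale over $T$, and equals $T$ if $i\geq3$. If $e$ is invertible on $T$, the morphism is tame and of Deligne--Mumford type.
\end{corollary}

\begin{proof}[Proof of the corollary]
The stack $\Sec^\natural(\cG)$ consists of the null-homotopies of a section of $|Rf_*A^\natural[i+1]|$. These exist locally, because $R^{i+1}f_*A^\natural=0$. So it is locally equivalent to $|Rf_*A^\natural[i]|$. The homotopy sheaves of this stack are $\pi_j=R^{i-j}f_*A^\natural$, and they are killed by $e$. Now apply Lemma \ref{proper}(2).
\end{proof}

\subsection{The local computation}

\begin{lemma}\label{point}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $A$ be a finite multiplicative group of order $s$ on $\cB\bmu_{a,k}$. For $j\geq2$, the $s$-th power map $\cB\bmu_{as}\to\cB\bmu_a$ induces zero on $H^j(-,A)$.
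\end{lemma}

\begin{proof}
Filter $A$ and use the long exact sequences. It is then enough to show that, if $A$ is killed by a prime $\ell$, the $\ell$-th power map induces zero.

If $\ell\neq p$, the groups in question are the cohomology groups of the cyclic groups $\bmu_a(k)$ and $\bmu_{a\ell}(k)$. On the standard periodic complexes, inflation is multiplication by $\ell^{\lfloor j/2\rfloor}$ in degree $j$, so it vanishes for $j\geq 2$.

Let $\ell=p$. Replacing $\bmu_a$ and $\bmu_{ap}$ by their identity components gives finite \'etale covers of degree prime to $p$. These split $A$ and induce injections on cohomology. So we may assume $A=\bmu_p$.

Write $\cB\bmu_a=[\Gm/\Gm]$, with action of weight $a$, and let $X_\bullet$ be the nerve of this action. Each $X_b$ is a torus. The character lattices $L^b$ form a cosimplicial group whose normalized complex is $\ZZ\xrightarrow{a}\ZZ$, in degrees $0$ and $1$. We have $\Omega^1(X_b)=\cO(X_b)\otimes L^b$, and $H^*(X_\bullet,\cO)=k$ by linear reductivity. By the Eilenberg--Zilber theorem, $H^*(X_\bullet,\Omega^1)$ is the cohomology of $k\xrightarrow{a}k$ (compare \cite{Totaro}). Passing from $a$ to $ap$ acts on this complex by $(1,p)$. It therefore induces zero on $H^j(X_\bullet,\Omega^1)$ for $j\geq1$.

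Let $\nu=\cO^\times/\cO^{\times p}$ on the \'etale site of $X_\bullet$. The Kummer sequence gives $H^j(\cB\bmu_a,\bmu_p)=H^{j-1}(X_\bullet,\nu)$. Let $\iota\colon Z^1\to\Omega^1$ be the inclusion of the closed forms and $c$ the Cartier operator. There are exact sequences \cite[III, \S4]{Milne}
$$0\to\cO\xrightarrow{F}\cO\xrightarrow{d}Z^1\xrightarrow{c}\Omega^1\to0,
\qquad 0\to\nu\to Z^1\xrightarrow{\iota-c}\Omega^1\to0.$$
Since $F$ is bijective on $H^*(X_\bullet,\cO)$, the first sequence shows that $c$ is bijective on cohomology. Then $\iota c^{-1}$ is a $p$-linear endomorphism of the finite-dimensional space $H^j(X_\bullet,\Omega^1)$, so $\iota c^{-1}-1$ is surjective. By the second sequence, $H^j(X_\bullet,\nu)$ embeds functorially in $H^j(X_\bullet,Z^1)\simeq H^j(X_\bullet,\Omega^1)$. The lemma follows.
\end{proof}

For the rest of this subsection and the next, suppose that $\cC(e)$ is part of a full system of roots $f_r\colon\cC(r)\to T$.

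\begin{lemma}\label{local}
Let $Z$ be $\cC$ or $C$, let $U$ be an affine scheme over $Z$, and put $\cY(r)=\cC(r)\times_ZU$. Let $A$ have order $s$, and let $j\geq2$. Every class in $H^j(\cY(r),A)$ vanishes on $\cY(rs)$ locally on $U$. If $Z=C$, it does so \'etale locally.
\end{lemma}

\begin{proof}
If $Z=\cC$, first replace $U$ by a cover which lifts to the charts. Only finitely presented data are involved, so we may assume that $T$ and $U$ are of finite type over $\ZZ$. It suffices to kill the class over the strict henselization of $U$ at each closed point. Cohomology commutes with filtered colimits of rings, so by Artin approximation we may pass to the completion $R$. Its residue field $k$ is the algebraic closure of a finite field.

Over $R$ we have $\cY(r)=[\Spec B/\bmu_b]$, where $B$ is a finite local $R$-algebra whose maximal ideal $\mathfrak n$ is invariant. We claim that restriction
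$$H^j(\cY(r),A)\to H^j(\cB\bmu_{b,k},A)$$
is bijective for $j\geq2$. The group $A$ is the kernel of an isogeny of tori. By the five lemma, it is enough to prove bijectivity for a torus $\TT$ and $j\geq1$.

The schemes $\Spec B\times\bmu_b^l$ are finite disjoint unions of strictly henselian local schemes. So the complex $\TT(\Spec B\times\bmu_b^\bullet)$ computes $H^*(\cY(r),\TT)$. It surjects onto the corresponding complex for $k$. The kernel has a complete filtration whose graded pieces are the Hochschild complexes of the representations $\Lie\TT_k\otimes\mathfrak n^l/\mathfrak n^{l+1}$ of $\bmu_b$. These are exact in positive degrees. By successive approximation so is the kernel, which proves the claim.

If the closed point does not lie over a special point, we can take $b=1$, and the group vanishes. Otherwise apply the claim to $\cY(rs)$ and use Lemma \ref{point}.
\end{proof}

\begin{proposition}\label{colimit}
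The map $A^\natural\to\varinjlim_rR\rho_{r*}A$ is a quasi-isomorphism. Consequently $R^jf_*A^\natural$ is isomorphic to
$$\sH^j(A):=\varinjlim\nolimits_rR^jf_{r*}A.$$
\end{proposition}

\begin{proof}
We have $\rho_{r*}A=A$, because $A$ is affine over $\cC$ and $\rho_{r*}\cO=\cO$ universally. In degrees $\geq2$ the colimit vanishes by Lemma \ref{local}.

For degree $1$, let $r=es$ and let $\sigma\colon\cC(r)\to\cC(e)$ be the projection. There is an exact sequence
$$0\to R^1\rho_{e*}A\to R^1\rho_{r*}A\to\rho_{e*}R^1\sigma_*A.$$
We show that the last map is zero. Let $U\to\cC$ be a scheme over which $A$ is diagonalizable, and let $P$ be an $A$-torsor on $\cY(r)=\cC(r)\times_\cC U$. A nontrivial stabilizer of $\cY(r)$ is $\bmu_{es}$, and it acts on $P$ through a homomorphism to $A$. This homomorphism kills the subgroup $\bmu_s$ of $e$-th powers, which is the stabilizer relative to $\cY(e)$. Hence the line bundles associated with $P$ descend to $\cY(e)$, and so does $P$.

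The last assertion holds because $f$ is quasicompact and quasiseparated.
\end{proof}

\subsection{The case of $\bmu_e$}\label{picard}
By \cite[\S2]{AOV2}, the Picard functor of a twisted curve is a smooth group algebraic space. Its identity component is the semiabelian scheme $\Pic^0_{C/T}$, and its $e$-torsion is of finite type. Multiplication by $e$ is flat on fibers, hence flat.

For a twisted curve over an algebraically closed field, put $\NS=\Pic/\Pic^0$. A line bundle has a degree $d_v\in\QQ$ on the normalization of each irreducible component $v$. At each marking or branch of a node $h$, of index $a_h$, it has a weight $\alpha_h\in\frac1{a_h}\ZZ/\ZZ$, normalized so that the tangent line has weight $1/a_h$. A line bundle with all weights zero comes from $C$, and line bundles on the normalization glue when their characters at the nodes agree. So $\NS$ is the group of collections $(d_v,\alpha_h)$ satisfying
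\begin{equation}\label{NS}
\alpha_h+\alpha_{h'}=0\ \text{ for each node }\{h,h'\},\qquad
d_v\equiv\sum_{h\text{ on }v}\alpha_h\pmod\ZZ.
\end{equation}
Pullback to a root preserves the numbers $d_v$ and $\alpha_h$.

\begin{lemma}\label{H1}
The sheaf $\sH^1(\bmu_e)$ is finite locally free.
\end{lemma}

\begin{proof}
We have $R^1f_{r*}\bmu_e=\Pic_{\cC(r)/T}[e]$, and the transition maps are injective by the projection formula. It suffices to show that for $e\mid r$ this group is finite locally free, of rank independent of $r$. For this we may assume $T$ noetherian. We know that the group is flat and quasifinite.

It is also separated. Indeed, over a discrete valuation ring $R$, let $L$ be a line bundle with $L^e\simeq\cO$ which is trivial on the generic fiber. A generator $s$ of $H^0(L)$ is nonzero on the closed fiber. That fiber is reduced, so $s^e\in H^0(\cO)=R$ is a unit. Thus $s$ trivializes $L$.

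Consider a geometric fiber whose dual graph has first Betti number $b$. Then $\Pic^0[e]$ has order $e^{2g-b}$. All indices are divisible by $e$, so \eqref{NS} identifies $\NS[e]$ with the group of $\ZZ/e$-valued flows on the dual graph with its $n$ legs. This group has order $e^{b+\max(n-1,0)}$. Since $\Pic^0$ is divisible, $\Pic[e]$ has order $e^{2g+\max(n-1,0)}$. Finally, a separated, flat, quasifinite morphism of constant rank is finite \cite[II, Lemme 1.19]{DR}.
\end{proof}

\begin{lemma}\label{H2}
The sheaf $\sH^2(\bmu_e)$ is $\ZZ/e$ if $n=0$, and is zero if $n>0$.
\end{lemma}

\begin{proof}
\step{Step 1: $\sH^2(\bmu_e)=P/eP$, where $P=\varinjlim\Pic_{\cC(r)/T}$.}
Let $\xi\in H^2(\cC(r)_U,\bmu_e)$, and let $t$ be a geometric point of $U$. By the Kummer sequence, we must show that after increasing $r$ the image of $\xi$ in $R^2f_{r*}\Gm$ vanishes near $t$.

By Lemma \ref{local} we may assume that $\xi_t$ is trivial \'etale locally on $C_t$. We have $H^2(C_t,\Gm)=0$, and the first direct image of $\Gm$ on the \'etale site of $C_t$ has finite support. By the Leray spectral sequence, $\xi_t$ maps to zero in $H^2(\cC(r)_t,\Gm)$. So the $\bmu_e$-gerbe defined by $\xi$ carries a line bundle of weight $1$ on its fiber over $t$.

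The Picard stack of this gerbe is algebraic \cite{Brochard}. It is smooth over $U$, because the gerbe is tame of relative dimension $1$ and so has no coherent $H^2$. Hence a line bundle of weight $1$ exists over an \'etale neighborhood of $t$, as required.

\step{Step 2: computation of $P/eP$.}
Multiplication by $e$ is flat, so a section of $P$ which is divisible by $e$ at a geometric point is locally divisible by $e$ near that point. If $n=0$, then by \eqref{NS} the total degree is an epimorphism $P\to\ZZ$. Since $\Pic^0$ is divisible, it remains to prove the following: a class $(d_v,\alpha_h)$ becomes divisible by $e$ on an $e$-th root, provided that $n>0$ or $\sum d_v=0$.

Lift the $\alpha_h$ to rational numbers $\tilde\alpha_h$ which are opposite at each node. The differences $d_v-\sum_{h\text{ on }v}\tilde\alpha_h$ are integers, and their sum is zero if $n=0$. The dual graph is connected, so we can make them all zero by changing the lifts. Then $(d_v/e,\tilde\alpha_h/e)$ satisfies \eqref{NS} on the $e$-th root.
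\end{proof}

\subsection{Proof of the theorem}

\step{Step 1: reduction to a full system of roots.}
Work locally, with $T$ affine. Extracting roots of the parameters at the nodes gives a tower of finite locally free covers $T_s\to T$, over whose limit $T_\infty$ the root $\cC(e)$ extends to a full system. The sheaf $Q=R^jf_*A^\natural$ commutes with filtered colimits of rings, since $A$, $\rho_e$ and $f$ are finitely presented.

Suppose that the theorem holds over $T_\infty$. The scheme representing $Q_{T_\infty}$ then descends to a scheme $V$ of the same kind over some $T_s$, with a map $V\to Q_{T_s}$ which becomes an isomorphism over $T_\infty$. Let $U$ be affine over $T_s$. A section of $Q$ over $U$ lifts to $V$ over $U\times_{T_s}T_\infty$, hence over one of the covers $U\times_{T_s}T_{s'}$. In the same way, two sections of $V$ with equal images agree locally. So $V\simeq Q_{T_s}$, and the theorem over $T$ follows by descent.

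We may therefore assume that a full system is given, and study the sheaves $\sH^j(A)$ of Proposition \ref{colimit}.

\step{Step 2: vanishing for $j\geq3$.}
It suffices to show that $\varinjlim H^j(\cC(r)_R,A)=0$ for every strictly henselian local ring $R$ over $T$. We may assume that $A$ is $\ell$-primary.

Let $E$ be the colimit of the derived direct images of $A$ from $\cC(r)_R$ to the small \'etale site of $C_R$. Its cohomology sheaves $E^b$ are $\ell$-primary torsion, and they vanish for $b\geq2$ by Lemma \ref{local}. By proper base change, their cohomology can be computed on the closed fiber, which is a proper curve over a separably closed field.

If $\ell$ is the residue characteristic, this curve has $\ell$-cohomological dimension at most $1$ \cite[X, \S5]{SGA4}. Otherwise it has $\ell$-cohomological dimension at most $2$, and $E^1$ is supported at the special points because $A$ is \'etale. In both cases $H^a(C_R,E^b)=0$ for $a+b\geq3$.

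\step{Step 3: induced coefficients.}
Choose a finite \'etale Galois cover $\phi\colon\cC'\to\cC$, with group $\Gamma$, which makes the Cartier dual of $A$ constant. Its fibers over $T$ are reduced, so its Stein factorization is \'etale. After an \'etale base change we can pass to a component and split the preimages of the markings. We may thus assume that $\cC'$ is a twisted curve. The stacks $\cC'\times_\cC\cC(r)$ form a full system of roots of it.

Consider the groups on $\cC$ which are Cartier dual to finite $(\ZZ/e)[\Gamma]$-modules; $A$ is one of them. The free module of rank one corresponds to $\phi_*\bmu_e$. Call a finite product of copies of $\phi_*\bmu_e$ \emph{induced}. Since $\phi_*$ is exact, Lemmas \ref{H1} and \ref{H2} for $\cC'$ show that, for induced $I$, the sheaf $\sH^1(I)$ is finite locally free and $\sH^2(I)$ is finite \'etale. Every finite $(\ZZ/e)[\Gamma]$-module is both a quotient and a submodule of a finite free one. So each of our groups is both a subgroup and a quotient of an induced group.

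\step{Step 4: degrees $0$ and $2$.}
Functions on $\cC'$ come from $T$, and this persists after base change. So $\sH^0(A)$ is the finite diagonalizable group dual to the $\Gamma$-coinvariants of the module of $A$.

Choose a presentation $I_1\to I_0\to A\to0$ by induced groups. By Step 2 the functor $\sH^2$ is right exact. Thus $\sH^2(A)$ is the cokernel of a homomorphism of finite \'etale groups, and is finite \'etale.

\step{Step 5: degree $1$.}
Choose an exact sequence $0\to A\to I\to B\to0$ with $I$ induced. It gives an exact sequence
$$0\to D\to\sH^1(A)\to\sH^1(I)\to\sH^1(B)\to\sH^2(A),$$
where $D$, the cokernel of $\sH^0(I)\to\sH^0(B)$, is finite multiplicative.

The inclusion of $D$ is a base change of the zero section of $\sH^1(I)$. Hence the zero section of $\sH^1(A)$ is a finitely presented closed immersion. This conclusion applies to $B$ as well. So the kernel $N$ of $\sH^1(I)\to\sH^1(B)$ is finite and finitely presented over $T$. Then so is $\sH^1(A)$, which is a $D$-torsor over $N$.

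This conclusion again applies to $B$. So the kernel $N'$ of $\sH^1(B)\to\sH^2(A)$ is finite and finitely presented. The epimorphism $\sH^1(I)\to N'$ is flat by Lemma \ref{flat}. Its kernel $N$ is therefore flat over $T$, and so is $\sH^1(A)$. \qed

\section{Proof of the main theorem}

\subsection{Algebraicity and properness}
The stack $\cK_{g,n}(\bM,d)$ is proper with projective coarse space \cite{AO}. By the main theorem of \cite{AOV2}, the stack $\cK_{g,n}(\cM_1,d)$ is algebraic, and is proper and quasifinite over it.

Put $q=e_2\cdots e_m$, and let $\cR\to\cK_{g,n}(\cM_1,d)$ be the stack of $q$-th roots of the universal curve. By \ref{roots} it classifies the towers $\cC_m\to\dots\to\cC_1$ of Definition \ref{def:main}, and it is proper, flat, quasifinite and surjective over $\cK_{g,n}(\cM_1,d)$. Adding the twisted sections one at a time gives morphisms
$$\cK_{g,n}(\cM,d)=\cW_m\to\dots\to\cW_2\to\cW_1=\cR.$$
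The base change of $\cW_i\to\cW_{i-1}$ to a scheme is $\Sec^\natural(h_{i-1}^*\cM_i)$. By Corollary \ref{sec}, each of these morphisms is algebraic, smooth, proper, quasifinite and surjective. Each is also $m$-truncated. This proves (1), the properness and quasifiniteness in (3), and the flatness and surjectivity in (4).

The rest of (4) follows from the definition. On a smooth unmarked curve all roots are trivial, and twisted sections are ordinary sections.

If $\cM$ is Deligne--Mumford, its homotopy groups are \'etale, so $q$ is invertible on $\cM$ and hence on $\cR$. The morphisms above are then tame and of Deligne--Mumford type. The same holds for $\cK_{g,n}(\cM_1,d)\to\cK_{g,n}(\bM,d)$ by \cite[Theorem 1.4.1]{AV}. This gives the last assertion of (3).

\subsection{The coarse space}
Let $\cP\to\cR$ be the relative $\pi_0$ of $\cW_2\to\cR$. It is finite \'etale over $\cR$. So $\cP$ is a proper $1$-stack with finite diagonal, and by the Keel--Mori theorem it has a proper coarse space $\mathbf P$.

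By Corollary \ref{sec}, $\cP$ is also the relative $\pi_0$ of $\cW_m\to\cR$. Hence $\cW_m$ and $\cP$ have the same geometric points and the same morphisms to algebraic spaces. So $\mathbf P$ is a coarse space of $\cK_{g,n}(\cM,d)$. The morphism $\mathbf P\to\bK_{g,n}(\bM,d)$ is proper with finite fibers. It is therefore finite, and $\mathbf P$ is projective. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
Outside the Deligne--Mumford case the upper arrow in (3) need not be tame. For $\cM=K(\bmu_p,2)$ in characteristic $p$, the group $\pi_1$ of its fiber over a smooth unmarked curve $C$ is $\Pic_C[p]$.
\end{remark}

\section{Sharpness}

\subsection{Necessity of tameness}
The following lemma develops the examples in \cite[\S1.3]{AOV2}.

\begin{lemma}\label{wild}
Let $G$ be a finite group scheme over an algebraically closed field $k$ which is not linearly reductive. There are a smooth proper curve $C$ of genus $\geq2$ over $R=k[[t]]$, and a $G$-torsor on its generic fiber, defined after a finite extension, which does not extend to $C_{R'}$ for any extension $R'$ of discrete valuation rings.
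\end{lemma}

\begin{proof}
The characteristic $p$ is positive, and $G$ contains a subgroup $H$ isomorphic to $\ZZ/p$ or $\boldsymbol\alpha_p$ \cite[IV, \S3]{DG}. Suppose that the $G$-torsor induced by an $H$-torsor extends to a torsor $P$ on $C_{R'}$. The finite morphism $P/H\to C_{R'}$ has a section over the generic fiber, which extends because $C_{R'}$ is normal. So the $H$-torsor extends too, and we may assume $G=H$.

Let $C_0$ be a smooth curve of genus $\geq2$ covering a supersingular elliptic curve. It is not ordinary.

If $G=\ZZ/p$, let $C$ be a deformation of $C_0$ with ordinary generic fiber; one exists because ordinary curves are dense in moduli. The specialization map $H^1(C_0,\ZZ/p)\to H^1(C_{\bar\eta},\ZZ/p)$ is not surjective. By proper base change, a class outside its image never extends.

If $G=\boldsymbol\alpha_p$, let $C=C_0\times\Spec R$, and choose $0\neq\xi\in H^1(C_0,\cO)$ killed by Frobenius. Then $t^{-1}\xi$ comes from an $\boldsymbol\alpha_p$-torsor on the generic fiber, and it never lies in $H^1(C_0,\cO)\otimes R'$.
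\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
If $\cM$ is tame, the morphism in (2) is algebraic and proper by Theorem \ref{main}. For the remaining assertions we may assume that every $\cH_g(\cM)$ is a separated algebraic stack. Fix a geometric point $x\colon\Spec k\to\cM$ and change base to $k$.

\step{Step 1: preliminaries.}
The stack $\cB\Omega_x\cM$ is algebraic and proper over $k$. Its top homotopy group is a proper group scheme, which is flat since $k$ is a field. Truncating repeatedly with Lemma \ref{proper}, we see that every $\pi_i=\pi_i(\cM,x)$, $i\geq1$, is a proper group scheme.

Let $j\geq1$ be the least integer such that $\pi_i$ is finite multiplicative for all $i>j$. Put $G=\pi_j$ and $\cN=\cB\Omega_x^j\cM$, so that $\tau_{\leq1}\cN=\cB G$. Let $C\to T$ be a smooth proper curve of genus $\geq2$ over a $k$-scheme. We have two facts.
\begin{enumerate}
\item[(a)] For $i\geq1$, the stack $\Hom_T(C,\Omega_x^i\cM)$ is proper over $T$. Indeed, it is the $i$-fold loop stack, at the constant map, of the separated stack of maps $C\to\cM$ of degree $0$.
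\item[(b)] The morphism $\Hom_T(C,\cN)\to\Hom_T(C,\cB G)$ is algebraic, proper, quasifinite and surjective. This is Corollary \ref{sec}, applied along the Postnikov tower of $\cN$.
\end{enumerate}

\step{Step 2: $G$ is finite.}
Otherwise $G$ contains a nonzero abelian variety. Choose $C$ over $k$ with a nonconstant map $u$ to it. By (b) and the homotopy exact sequence, the maps $C\to G$ which lift to $\Omega\cN=\Omega_x^j\cM$ form a subgroup of finite index in $G(C)$. By (a), these maps have bounded degree with respect to an ample sheaf on $G$. But a subgroup of finite index contains infinitely many multiples of $u$, and their degrees are unbounded.

\step{Step 3: $j=1$.}
If $j\geq2$, then $G$ is not linearly reductive, by the minimality of $j$. Take $C$ over $R$ as in Lemma \ref{wild}. The stack $\cN$ is the fiber of $\Omega_x^{j-1}\cM\to\pi_{j-1}$ over the identity, so it is a closed substack. Hence $\Hom_R(C,\cN)$ is closed in $\Hom_R(C,\Omega_x^{j-1}\cM)$, and is proper by (a). By (b), the torsor of Lemma \ref{wild} lifts to $\cN$ after a field extension. It therefore extends over some $R'$, a contradiction. This proves (1).

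\step{Step 4: proof of (2).}
By Proposition \ref{postnikov}, $\cM_1$ is now a proper $1$-stack with finite diagonal. It contains $\cB G$ as a closed substack. Suppose that $G$ is not linearly reductive. By (b), the torsor of Lemma \ref{wild} lifts, after a field extension, to a map from the generic fiber of $C$ to $\cN\subset\cM$. The induced map to $\bM$ is constant, so it extends over $R$.

If $\cH_g(\cM)\to\cH_g(\bM)$ is proper, we obtain an extension $C_{R'}\to\cM$. Its composite with $\cM\to\cM_1$ factors through $\cB G$, because the generic fiber is schematically dense. This contradicts Lemma \ref{wild}.
\end{proof}

\subsection{Necessity of the truncation and of the roots}
Here $\bbS=\Spec\CC$ and $g\geq2$.

\begin{proposition}\label{naive}
Let $\ell$ be a prime, and let $\cX$ be the stack of all maps to $K(\bmu_\ell,4)$ from unmarked twisted curves with stable coarse curve of genus $g$. No separated algebraic open substack of $\cX$ contains a point whose curve is irreducible with one node.
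\end{proposition}

\begin{proof}
Let $\cC_0$ be such a curve, with node of index $a$, and let $f\colon\cC\to\Spec\CC[[t]]$ be a smoothing. By proper base change, any map from $\cC_0$ to $K(\bmu_\ell,4)$ extends to $\cC$. For $i\geq 2$ the homotopy sheaves of $\cX$ are $\pi_i=R^{4-i}f_*\bmu_\ell$, and they are finite at all geometric points.

If the closed point lies in a separated algebraic open substack, so does the whole family. Proposition \ref{postnikov} then makes these sheaves finite flat. So $H^1(\cC_0,\bmu_\ell)$ has order $\ell^{2g}$ and $H^2(\cC_0,\bmu_\ell)$ has order $\ell$.

By \eqref{NS} we have $\NS(\cC_0)\simeq\ZZ\oplus\ZZ/a$. If $\ell\nmid a$, the first group has order $\ell^{2g-1}$. If $\ell\mid a$, the second contains $\NS/\ell\NS\simeq(\ZZ/\ell)^2$. Either case is a contradiction.
\end{proof}

\begin{proposition}\label{optimal}
Let $\cM=K(\bmu_e,i)$ with $i\geq2$. Let $\cY$ be a separated algebraic stack, locally of finite type and with finite homotopy groups, which contains $\cH_g(\cM)$ as an open substack. Let $C\to\Spec\CC[[t]]$ be a smoothing, with regular total space, of an irreducible curve of genus $g$ with one node. If the constant map on the generic fiber extends to a point $y\in\cY(\CC[[t^{1/r}]])$, then $e\mid r$.
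\end{proposition}

\begin{proof}
The group scheme $\pi_{i-1}(\cY,y)$ is finite, by Proposition \ref{postnikov}; for $i=2$ it is the inertia of the separated $1$-stack $\tau_{\leq1}\cY$. It is unramified, since the characteristic is $0$. The base is strictly henselian, so its generic fiber is constant.

This generic fiber contains $H^1(C_{\bar\eta},\bmu_e)$. By the Picard--Lefschetz formula, a generator of the Galois group of $\CC((t^{1/r}))$ acts on that group by the $r$-th power of a transvection of order $e$. Hence $e\mid r$.
\end{proof}

\end{document}
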